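\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}

\title[Grushin observability from arbitrary open sets]{Observability of the Grushin Schr\"odinger equation from arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Grushin Schr\"odinger equation on the cylinder $(-1,1)_x\times\T_y$ with Dirichlet conditions, and determine all open sets $\omega$ and all times $T$ for which it is observable, or equivalently exactly controllable. The necessary and sufficient condition is that $\omega$ have uniformly positive lower density along the arcs of length $T$ of the singular circle $\{x=0\}$. In particular, a neighborhood of an arc of this circle is observable in the same time as the horizontal strip through the arc. This answers a question of Burq and Sun.
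\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An observability inequality bounds a solution of an evolution equation by its restriction to a region $\omega$ during a time $T$. For the Schr\"odinger equation on a compact Riemannian manifold, it holds for every $T>0$ under the geometric control condition \cite{Le}. On some integrable surfaces much less is needed. Every non-empty open set works on a flat two-dimensional torus \cite{Ja}, and every neighborhood of a boundary arc works on the disk \cite{ALM}.

In subelliptic geometry, waves can travel at finite speed in the degenerate direction, and a minimal time appears. Burq and Sun \cite{BS} computed this time on the Grushin cylinder when $\omega$ is a finite union of horizontal strips. They asked whether a neighborhood of an arc of the singular circle is already enough, with the same time. The later positive results known to us concern sets that contain a strip or satisfy a geometric control condition. See \cite{LS} for the operators $\partial_x^2+|x|^{2\gamma}\partial_y^2$, \cite{FL} for quotients of groups of Heisenberg type, and \cite{AS} for the related damped wave problem. The lower bound on the time was recently extended to analytic almost-Riemannian surfaces in \cite{BHT}. In this article we solve the problem on the Grushin cylinder for every open set, with no assumption on its shape or its boundary.

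\subsection{The Grushin Schr\"odinger equation}
Let $\T=\R/2\pi\Z$, $\Omega=(-1,1)_x\times\T_y$ and $\Sigma=\{0\}\times\T$. We consider
\begin{equation}\label{eq}
i\partial_tu+\Delta_Gu=0,\qquad u|_{x=\pm1}=0,\qquad u|_{t=0}=u_0\in L^2(\Omega),
\end{equation}
where $\Delta_G=\partial_x^2+x^2\partial_y^2$. The operator $H=-\Delta_G$ is the direct sum over $n\in\Z$ of the Dirichlet operators $L_n=-\partial_x^2+n^2x^2$ on $(-1,1)$. Let $E_{0,n}<E_{1,n}<\cdots$ be the eigenvalues of $L_n$, with real normalized eigenfunctions $\varphi_{m,n}$. We call $j=(m_j,n_j)$ a \emph{mode}. Every solution has the form
\[
u(t,x,y)=\sum_ja_j\varphi_j(x)e^{i(n_jy-E_jt)},
\]
and we write $\|u\|$ for its conserved $L^2(\Omega)$ norm. We say that \eqref{eq} is \emph{observable from $\omega$ in time $T$} if, for some $C$ and all solutions,
\begin{equation}\label{obs}
\|u\|^2\le C\|u\|_{L^2((0,T)\times\omega)}^2 .
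\end{equation}

\subsection{Main results}
For a measurable set $\omega\subset\Omega$ and $T\ge0$, define
\[
\theta_\omega(T)=\liminf_{r\to0^+}\ \inf_{y\in\T}\ \frac1{2r}\int_{-r}^r\int_0^T\one_\omega(x,y+t)\,dt\,dx,
\]
and let $T_*(\omega)=\sup\{T\ge0:\theta_\omega(T)=0\}\in[0,\infty]$. The function $\theta_\omega$ is non-decreasing and $1$-Lipschitz. Hence $\theta_\omega(T)>0$ exactly when $T>T_*(\omega)$.

\begin{thm}\label{positive}
Let $\omega\subset\Omega$ be open. If $T>T_*(\omega)$, then \eqref{eq} is observable from $\omega$ in time $T$.
\end{thm}

The duality between observation and control \cite{Li} then gives the following.

\begin{thm}\label{control}
Let $\omega\subset\Omega$ be open and $T>T_*(\omega)$. For all $u_0,u_1\in L^2(\Omega)$ there is $g\in L^2((0,T)\times\omega)$ such that the Dirichlet solution of $i\partial_tu+\Delta_Gu=\one_\omega g$, $u(0)=u_0$, satisfies $u(T)=u_1$.
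\end{thm}

The condition on $T$ is also necessary, including at the critical time.

\begin{thm}\label{negative}
Let $\omega\subset\Omega$ be measurable and $0<T\le T_*(\omega)$. There are solutions $u_k$ of \eqref{eq} with $\|u_k\|=1$ and $\|u_k\|_{L^2((0,T)\times\omega)}\to0$.
\end{thm}

Thus, for open $\omega$, observability and exact controllability in time $T$ are both equivalent to $\theta_\omega(T)>0$. When $\omega$ meets $\Sigma$, let $\mathcal L(\omega)$ be the length of the longest arc of $\Sigma\setminus\omega$, or $0$ if there is none.

\begin{cor}\label{geometric}
Let $\omega\subset\Omega$ be open.
\begin{enumerate}
\item If $\omega$ meets $\Sigma$, then $T_*(\omega)\le\mathcal L(\omega)$. Equality holds if $\partial\omega\cap\Sigma$ has zero length.
\item The equation is observable from $\omega$ in some time if and only if
\[
\liminf_{r\to0^+}r^{-1}|\omega\cap\{|x|<r\}|>0 .
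\]
In that case $T_*(\omega)<2\pi$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (1) contains the theorem of \cite{BS} and answers the question raised there. For example, a disk of radius $\rho<1$ centered on $\Sigma$ has $T_*=2\pi-2\rho$. In general, neither $\omega\cap\Sigma$ nor $\overline\omega\cap\Sigma$ determines $T_*$. For an arc $I$, the rectangle $(0,\epsilon)\times I$ misses $\Sigma$ and has $T_*=2\pi-|I|$. The set $\bigcup_{k\ge1}(r_k,2r_k)\times\T$ has $T_*=0$ if $r_k=4^{-k}$, and $T_*=\infty$ if $r_k=4^{-k^2}$. Density conditions are also known to characterize observable sets for the one-dimensional harmonic oscillator \cite{HWW}.
\end{rem}

\begin{rem}
Openness is used only to find rectangles in $\omega$ arbitrarily close to $\Sigma$. Theorems \ref{positive} and \ref{control} therefore hold for every measurable set whose interior accumulates at $\Sigma$. We do not prove them for all measurable sets. In particular, we cannot exclude that combinations of modes with turning points near $x=\pm1$ concentrate on sets of small measure.
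\end{rem}

\section{Reduction to two estimates and outline of the proofs}

\begin{proof}[Proof of Corollary \ref{geometric} from the theorems]
Since $\omega$ is open, $(\one_\omega(0,\cdot)-\one_\omega(x,\cdot))_+\to0$ in $L^1(\T)$ as $x\to0$. Hence $\theta_\omega(T)\ge\min_y\int_0^T\one_\omega(0,y+t)\,dt$. Equality holds when $\partial\omega\cap\Sigma$ is null, because then $\one_\omega(x,\cdot)\to\one_\omega(0,\cdot)$ in $L^1(\T)$. The minimum is positive exactly when $T>\mathcal L(\omega)$, which proves (1). For (2), note that $\theta_\omega(2\pi k)=k\liminf(2r)^{-1}|\omega\cap\{|x|<r\}|$ for integers $k\ge1$, and use the continuity of $\theta_\omega$.
\end{proof}

The \emph{amplitude} of a mode is $A_j=\sqrt{E_j}/|n_j|\in(0,\infty]$. The corresponding rays oscillate in the region $|x|\le\min(A_j,1)$. We reduce Theorem \ref{positive} to one estimate for small amplitudes and one for the remaining modes. By density, it suffices to prove them for finite sums of modes.

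\begin{prop}\label{small}
Let $\omega$ be measurable and $T>T_*(\omega)$. There are $A_*\in(0,1)$, $E_*$ and $C$ such that \eqref{obs} holds for every solution whose modes satisfy $A_j\le A_*$ and $E_j\ge E_*$.
\end{prop}

\begin{prop}\label{large}
Let $\omega$ be open with $\overline\omega\cap\Sigma\ne\emptyset$, and let $T>0$ and $0<A_*<1$. There are $c,C>0$ such that, for all large $E_*$ and every solution whose modes satisfy $E_j\ge E_*$,
\[
\sum_{A_j>A_*}|a_j|^2\le C\|u\|^2_{L^2((0,T)\times\omega)}+Ce^{-c\sqrt{E_*}}\|u\|^2 .
\]
\end{prop}

\subsection{Outline for small amplitudes}
Here $E_{m,n}\approx(2m+1)|n|$, so a wave of level $m$ drifts in $y$ with speed $2m+1$. The set $\omega$ may be irregular at every scale near $\Sigma$, so cutoffs in $D_y=-i\partial_y$ need not almost commute with $\one_\omega$. In Section \ref{sec:loc} we localize in $D_y$ by an argument of Logvinenko--Sereda type, in the spirit of Kovrijkine \cite{Ko}. Bounded levels are then treated by transport in Section \ref{sec:half}. As in \cite{BS}, this half-wave regime produces the minimal time.

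For large levels (Section \ref{sec:disp1}), products of eigenfunctions with nearby energies are almost orthogonal. We deduce a lower bound on arbitrary sets of given measure by adapting Nazarov's proof of Zygmund's theorem on lacunary series \cite{Na}.

\subsection{Outline for the remaining modes}
A small set misses many closed rays. In Section \ref{sec:disp2} we freeze $x$ and view $u$ as a nonharmonic Fourier series in $(y,t)$, following the approach of Kahane \cite{Ka} and Jaffard \cite{Ja}. We analyze its frequencies through weak limits of translates, a method of Beurling \cite{Be}. These limits lie near parabolas, except for rays tangent to the boundary, which need a separate argument. Section \ref{sec:end} adds the low frequencies, and Section \ref{sec:neg} proves Theorem \ref{negative}.

\section{Eigenvalue and eigenfunction estimates}

In this section $n$ is a real parameter. We drop the indices and write
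\[
\lambda=\sqrt E,\quad A=\lambda/|n|,\quad \ell=\min(A,1),\quad Q=E-n^2x^2,\quad W=\varphi'^2+Q\varphi^2 .
\]
The notation $f\simeq g$ means $cg\le f\le Cg$. The function $\varphi$ is even or odd, and $W'=Q'\varphi^2$. So $W$ is even and decreases on $[0,1]$ to $\varphi'(1)^2$. Integrating $(xW)'$ and using $\int\varphi'^2=\int Q\varphi^2$, we get
\begin{equation}\label{rellich}
2n^2\int_{-1}^1x^2\varphi^2=E-\varphi'(1)^2,\qquad \int_{-1}^1W=E+\varphi'(1)^2 .
\end{equation}
For $n\neq0$, let $h_{m,n}$ be the normalized Hermite eigenfunction of $-\partial_x^2+n^2x^2$ on $\R$ with eigenvalue $(2m+1)|n|$. The min--max principle gives $E_{m,n}\ge(2m+1)|n|$. In particular $|n|A^2\ge1$ and $\lambda\ell\ge1$.

\begin{lem}\label{ladder}
For $n>0$ let $\mu_m(n)=E_{m,n}/n$. Then
\[
\mu_m'(n)=-n^{-2}\varphi'(1)^2\in[-\mu_m(n)/n,0].
\]
If $m\ge1$, the largest zero $x_1$ of $\psi=\varphi'+nx\varphi$ in $[-1,1]$ lies in $(0,1)$, and $\mu_{m-1}(nx_1^2)=\mu_m(n)-2$. In particular $\mu_m(n)-\mu_{m-1}(n)\ge2$.
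\end{lem}

\begin{proof}
The first claim follows from $\partial_nE=2n\int x^2\varphi^2$ and \eqref{rellich}. Next, $-\psi''+n^2x^2\psi=(E-2n)\psi$. Between consecutive zeros of $\varphi$, the function $\psi/\varphi$ goes from $+\infty$ to $-\infty$, and its derivative at any of its zeros is $n-E<0$. Thus $\psi$ has exactly $m+1$ zeros, all in $(-1,1)$ and symmetric about $0$. So $\psi$ is the Dirichlet eigenfunction of index $m-1$ on $(-x_1,x_1)$. Rescaling gives $E-2n=x_1^{-2}E_{m-1,nx_1^2}$.
\end{proof}

For each integer $n$, including $n=0$, the eigenvalues of $L_n$ are therefore $2$-separated. Hence, for every bounded interval $I$,
\begin{equation}\label{ingham}
\int_I\Big|\sum_mc_me^{-iE_{m,n}t}\Big|^2dt\le C_I\sum_m|c_m|^2 .
\end{equation}

\begin{lem}\label{agmon}
For each $\delta>0$ there are $c,C>0$ such that, for $n\ne0$,
\begin{equation}\label{decay}
\int_{|x|\ge(1+\delta)A}e^{c|n|x^2}\big(\varphi^2+E^{-1}\varphi'^2\big)\,dx\le C .
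\end{equation}
If $2m+1\le(1-\delta)|n|$, and in particular if $A\le1-\delta$, then
\begin{equation}\label{hermite}
\big|E_{m,n}-(2m+1)|n|\big|+\|\varphi_{m,n}-h_{m,n}\|_{L^2(\R)}\le Ce^{-c|n|},
\end{equation}
where $\varphi_{m,n}$ is extended by zero and its sign is suitably chosen.
\end{lem}

\begin{proof}
Let $w(x)=\frac12\int_0^{|x|}Q_-^{1/2}$. Multiplying the equation by $e^{2w}\varphi$ gives the Agmon identity
\[
\int|(e^w\varphi)'|^2+\frac34\int Q_-e^{2w}\varphi^2=\int Q_+\varphi^2\le E .
\]
Since $w'^2=Q_-/4$, we also have $\int e^{2w}\varphi'^2\le CE$. For $|x|\ge(1+\delta)A$ we have $Q_-\ge\delta E$ and $2w\ge c|n|x^2$. This proves \eqref{decay}.

The same proof applies to Hermite functions. Cutting off $h_{0,n},\dots,h_{m,n}$ near $\pm1$ thus gives almost orthonormal quasimodes of $L_n$, with errors $O(e^{-c|n|})$. Since $m\le|n|$, the min--max principle gives the eigenvalue bound in \eqref{hermite}. The eigenfunction bound then follows from the gap in Lemma \ref{ladder}.
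\end{proof}

Since $|n|\ge A^{-2}$, \eqref{decay} gives absolute constants $c_0,C>0$ with
\begin{equation}\label{gauss}
\int_{-1}^1e^{c_0x^2/A^2}\varphi^2\,dx\le C .
\end{equation}
We also need a uniform version of the Liouville--Green approximation. Where $Q>0$, put
\[
Z=Q^{-1/4}\Big(\varphi'+\frac{Q'}{4Q}\varphi\Big)+iQ^{1/4}\varphi,\qquad\text{so that}\qquad\varphi=Q^{-1/4}\Im Z .
\]

\begin{lem}\label{wkb}
We have $|Z(0)|^2\simeq\lambda/\ell$ and
\[
Z(x)=Z(0)\exp\Big(i\int_0^x\sqrt Q+\rho(x)\Big),\qquad|\rho(x)|\le n^2|x|\,Q(x)^{-3/2}.
\]
On $[-\ell/4,\ell/4]$ we have $|\rho|\le|n|/E$ and $|\varphi|\le C\ell^{-1/2}$. For every measurable subset $Y$ of this interval,
\begin{equation}\label{mass}
\int_Y\varphi^2\ge c\,(|Y|/\ell)^3 .
\end{equation}
All constants are absolute.
\end{lem}

\begin{proof}
Direct calculation gives $Z'=i\sqrt Q\,Z-V\Im Z$, where
\[
V=\tfrac54n^4x^2Q^{-5/2}+\tfrac12n^2Q^{-3/2}.
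\]
Thus $|\rho'|\le V$, and integration gives the bound on $\rho$. On $[-\ell/4,\ell/4]$ we have $Q\ge\frac{15}{16}E$. Using $|n|\le E$, we find there that $|\rho|\le|n|/E\le1$ and $V\le\frac34\sqrt Q$. Hence $\varphi=Q^{-1/4}|Z|\sin\Theta$, where $|Z|\simeq|Z(0)|$ and $\Theta=\arg Z$ satisfies $\Theta'\simeq\lambda$. Since $\lambda\ell\ge1$, the part of the interval where $|\sin\Theta|\le\epsilon$ has measure at most $C\epsilon\ell$. Therefore
\[
\int_Y\varphi^2\ge c\,|Z(0)|^2\lambda^{-1}\ell^{-2}|Y|^3 .
\]
Taking for $Y$ the whole interval gives $|Z(0)|^2\le C\lambda/\ell$.

For the reverse inequality, note that $W\le\varphi'^2$ for $|x|\ge A$. By \eqref{decay}, there is an absolute $R\ge2$ with $\int_{|x|\ge RA}W\le E/2$. Then \eqref{rellich} and the monotonicity of $W$ give $E/2\le2R\ell\,W(0)=2R\ell\lambda|Z(0)|^2$. The remaining claims follow.
\end{proof}

\section{Localization estimates}\label{sec:loc}

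\subsection{Spreading of smallness}
We say that $p$ has \emph{order $d$} if $p(s)=\sum_{l=1}^dc_le^{i\xi_ls}$ with real $\xi_l$, or if $p$ is a polynomial of degree less than $d$. The Tur\'an--Nazarov inequality \cite{Na} states that, for an interval $I$ and a subset $F\subset I$ of positive measure,
\begin{equation}\label{turan}
\sup_I|p|\le(C|I|/|F|)^{d-1}\sup_F|p|,
\end{equation}
with $C$ absolute. The polynomial case is the Remez inequality.

Let $X$ be a measurable subset of $\R$, or a single point of mass one. For $f$ on $X\times\T$, write $f_s(x,y)=f(x,y+s)$. Given $G\subset X\times\T$, $0<\tau\le\pi$ and $0<\alpha<1$, let
\[
G_\alpha=\big\{(x,y)\in G:\ |\{s\in[-\tau,\tau]:(x,y+s)\in G\}|\ge\alpha\tau\big\}.
\]

\begin{lem}\label{spread}
Each slice $x=\mathrm{const}$ of $G\setminus G_\alpha$ meets each arc of length at most $\tau$ in measure at most $\alpha\tau$. Suppose that $s\mapsto p_s(x,y)$ has order $d$ for each $(x,y)$, and that $\|f_s-p_s\|_{L^2(X\times\T)}\le\epsilon$ for $|s|\le\tau$. Then, with $C$ absolute,
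\[
\|f_s\|_{L^2(G_\alpha)}\le(C/\alpha)^d\big(\|f\|_{L^2(G)}+\epsilon\big)\qquad(|s|\le\tau).
\]
\end{lem}

\begin{proof}
If such an arc contains a point $y$ of the slice of $G\setminus G_\alpha$, then it lies in $y+[-\tau,\tau]$. This gives the first claim. For $(x,y)\in G_\alpha$, \eqref{turan} and Chebyshev's inequality give
\[
|p_s(x,y)|^2\le(C/\alpha)^{2d}\,\frac1\tau\int_{-\tau}^\tau\one_G(x,y+s')\,|p_{s'}(x,y)|^2ds' .
\]
Integrate over $G_\alpha$, and replace $p$ by $f$ on both sides.
\end{proof}

\begin{lem}\label{multiplier}
Let $\mathcal B$ be a bounded subset of $\mathcal S(\R)$ and let $\epsilon>0$. There are $C,\tau_0>0$ such that
\[
\|\chi(\tau D_y)f\|_{L^2(F)}\le C\|f\|_{L^2(F)}+\epsilon\|e^{\tau^2D_y^2}f\|_{L^2(\T)}
\]
for all $\chi\in\mathcal B$, $0<\tau<\tau_0$, measurable $F\subset\T$ and trigonometric polynomials $f$.
\end{lem}

\begin{proof}
Write $\|f\|_*=\|e^{\tau^2D_y^2}f\|_{L^2(\T)}$. The function $\chi(\tau D_y)f$ is an integral of the translates $f_{\tau s}$ against a Schwartz kernel. It therefore suffices to prove the estimate for $f_s$ with $|s|\le R\tau$, for each fixed $R\ge1$.

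Apply Lemma \ref{spread} at scale $R\tau$, taking for $p_s(y)$ the Taylor polynomial of degree $d-1$ of $s\mapsto f(y+s)$. By Plancherel's identity, the error is at most
\[
\sup_n\frac{(R\tau|n|)^d}{d!}e^{-\tau^2n^2}\,\|f\|_*\le(CR/\sqrt d)^d\|f\|_* .
\]
Hence
\[
\|f_s\|_{L^2(F_\alpha)}\le(C/\alpha)^d\|f\|_{L^2(F)}+\big(CR/(\alpha\sqrt d)\big)^d\|f\|_* .
\]
Now divide $\T$ into equal arcs of length between $R\tau/2$ and $R\tau$. The Sobolev inequality on each arc and the first claim of Lemma \ref{spread} give
\[
\|f_s\|^2_{L^2(F\setminus F_\alpha)}\le C\alpha\big(\|f\|_{L^2}^2+R^2\tau^2\|f'\|_{L^2}^2\big)\le C\alpha R^2\|f\|_*^2 .
\]
Choose $\alpha$ small, and then $d$ large.
\end{proof}

\subsection{Localization in energy}
The next lemma is a variant of the usual passage from stationary to time-dependent estimates; compare \cite{BZ}.

\begin{lem}\label{energy}
Let $I\Subset I'$ be bounded open intervals. Let $\beta_l$ be real functions on $\R$ with $\sum_l\beta_l^2\le1$ and $\sum_l|\beta_l(E)-\beta_l(E')|^2\le L^2|E-E'|^2$. For every measurable $G\subset\Omega$ and every solution $u$,
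\[
\sum_l\|\beta_l(H)u\|^2_{L^2(I\times G)}\le2\|u\|^2_{L^2(I'\times G)}+C_{I,I'}L^2\|u\|^2 .
\]
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(I';[0,1])$ equal to $1$ on $I$, and write $\chi\beta_l(H)u=\beta_l(i\partial_t)(\chi u)+r_l$. By Plancherel's identity in $t$, the squared $L^2(\R\times G)$ norms of the first terms add up to at most $\|u\|^2_{L^2(I'\times G)}$. The time Fourier transform of $r_l$ at $-E$ is
\[
\sum_ja_j\big(\beta_l(E_j)-\beta_l(E)\big)\widehat\chi(E_j-E)\varphi_j(x)e^{in_jy}.
\]
Orthogonality in $L^2(\Omega)$ gives $\sum_l\|r_l\|^2_{L^2(\R\times\Omega)}\le L^2\|\chi'\|_{L^2}^2\|u\|^2$.
\end{proof}

\section{Half-wave regime: bounded levels}\label{sec:half}

In this section and the next, $\omega$ is measurable and $T_0>T_*(\omega)$ is fixed. Constants may depend on $\omega$ and $T_0$. Put $\theta=\theta_\omega(T_0)\in(0,T_0]$, $z_0=\theta/(32T_0)$, and
\[
X_A=\{z_0A\le|x|\le A/8\},\qquad\omega_A=\omega\cap(X_A\times\T).
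\]
By the definition of $\theta$, for all small $A$ and all $y\in\T$,
\begin{equation}\label{thick}
\int_{X_A}\int_0^{T_0}\one_\omega(x,y+t)\,dt\,dx\ge\frac{\theta A}8-2z_0AT_0=\frac{\theta A}{16}.
\end{equation}

A \emph{box} of width $\eta\le1/4$ is a set of modes of the form
\[
\{j:\ \lambda^2\le E_j\le(1+\eta)\lambda^2,\ \ N\le\pm n_j\le(1+\eta)N\},
\]
with a fixed sign. Its amplitude is $A=\lambda/N$ and its level is $\mu=\lambda^2/N$. Thus $\mu=\lambda A=NA^2$. We consider only boxes for which $A\le1/4$ and \eqref{thick} holds. Their modes satisfy $A/2\le A_j\le2A$, so \eqref{hermite} applies to them, and \eqref{mass} applies on $X_A$. Our goal is the estimate
\begin{equation}\label{box}
\|v\|^2\le C\|v\|^2_{L^2((0,T_0)\times\omega_A)}\quad\text{for all solutions $v$ with modes in the box.}
\end{equation}

\begin{prop}\label{halfwave}
For each $M\ge1$ there are $\eta$, $\lambda_0$ and $C$ such that \eqref{box} holds for all boxes of width $\eta$ with $\mu\le M$ and $\lambda\ge\lambda_0$.
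\end{prop}

\begin{proof}
Below, $o(1)$ refers to $\lambda\to\infty$. By \eqref{hermite}, the odd integers $2m_j+1$ lie in an interval of length $2\eta M+o(1)$. If $\eta\le1/(2M)$, all modes of the box therefore have the same $m$, and $E_j=\sigma n_j+o(1)$ with $\sigma=\pm(2m+1)$.

Fix a mode $j_0$ of the box. The functions $h_{m,n_j}$ are dilates of each other by factors $1+O(\eta)$, so $\|\varphi_j-\varphi_{j_0}\|_{L^2}\le C_M\eta+o(1)$. Let $f=\sum a_je^{in_jy}$, so that $\|f\|_{L^2(\T)}=\|v\|$. Orthogonality in $y$ gives, for $0\le t\le T_0$,
\begin{equation}\label{transport}
\|v(t)-\varphi_{j_0}(x)f(y-\sigma t)\|_{L^2(\Omega)}\le(C_M\eta+o(1))\|v\| .
\end{equation}
The squared norm of $\varphi_{j_0}(x)f(y-\sigma t)$ on $(0,T_0)\times\omega_A$ is
\[
\int_\T|f(y)|^2\int_{X_A}\varphi_{j_0}(x)^2\,b(x,y)\,dx\,dy,\qquad b(x,y)=\int_0^{T_0}\one_\omega(x,y+\sigma t)\,dt .
\]
The function $b$ is the mean of $|\sigma|$ integrals of $\one_\omega(x,\cdot)$ over arcs of length $T_0$. So \eqref{thick} gives $\int_{X_A}b\,dx\ge\theta A/16$ for every $y$. Since $b\le T_0$ and $|X_A|\le A/4$, the set of $x\in X_A$ with $b(x,y)\ge\theta/8$ has measure at least $z_0A$. By \eqref{mass}, the inner integral is bounded below by a positive constant independent of $y$ and $\eta$. For $\eta$ small and $\lambda$ large, the error in \eqref{transport} can be absorbed.
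\end{proof}

\section{Dispersive regime I: large levels and small amplitudes}\label{sec:disp1}

\subsection{A vector-valued Zygmund--Nazarov inequality}
When all $\psi_n$ equal $1$, hypothesis (ii) below says that each non-zero integer has boundedly many representations as a difference of elements of $S$. That case is due to Nazarov \cite{Na}, whose spreading strategy we follow.

\begin{lem}\label{zygmund}
Let $X\subset\R$ have measure at most $1$, and let $S\subset\Z$ be finite. Let $\psi_n:X\to[-B,B]$, $n\in S$, be measurable functions such that
\begin{enumerate}
\item[(i)] $\int_Y\psi_n^2\ge|Y|^3/B$ for all measurable $Y\subset X$;
\item[(ii)] $\sum_{n:\,n,\,n+k\in S}\big|\int_Xg\,\psi_n\psi_{n+k}\big|^2\le B\|g\|^2_{L^2(X)}$ for all $k\ne0$ and $g\in L^2(X)$.
\end{enumerate}
If $G\subset X\times\T$ has measure at least $\gamma>0$, then every $f=\sum a_n\psi_n(x)e^{iny}$ satisfies
\[
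\|a\|_{\ell^2}^2\le C(B,\gamma)\|f\|^2_{L^2(G)} .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the Gram matrix.} Consider the matrix of the form $a\mapsto\|f\|^2_{L^2(G)}$. By (ii) and Parseval's identity for $\one_G(x,\cdot)$, its off-diagonal part has squared Hilbert--Schmidt norm at most $2\pi B|G|$. Its diagonal entries $\int_G\psi_n^2$ are at most $B^2|G|$. Therefore
\begin{equation}\label{ui}
\|f\|^2_{L^2(G)}\le C_B|G|^{1/2}\|a\|^2 .
\end{equation}
If $|G|\ge\gamma$, the slices of $G$ have measure at least $\gamma/2$ for $x$ in a set of measure at least $\gamma/4\pi$. By (i), the diagonal entries are then bounded below. The Hilbert--Schmidt bound gives $c>0$ and $d\ge1$, depending only on $(B,\gamma)$, such that
\begin{equation}\label{codim}
\|f\|^2_{L^2(G)}\ge c\|a\|^2\quad\text{on a subspace of codimension at most }d .
\end{equation}

\emph{Step 2: an extremal sequence.} Fix $B$. Suppose that the lemma fails, and let $\gamma_*>0$ be the supremum of the $\gamma$ for which it fails. There is a sequence of data $(X,S,\psi_n,a,G)$, whose index we suppress, with
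\[
\|a\|=1,\qquad\liminf|G|\ge\gamma_*,\qquad\|f\|_{L^2(G)}\to0 .
\]
We will find sets $\widetilde G$ with $\liminf|\widetilde G|>\gamma_*$ and $\|f\|_{L^2(\widetilde G)}\to0$. This will contradict the definition of $\gamma_*$.

Let $G+s$ denote the translate of $G$ in $y$. The function $\Delta(s)=|(G+s)\setminus G|$ is even and continuous, and $\Delta(0)=0$. If $\max\Delta\to0$ along a subsequence, then \eqref{ui} gives $\|f\|^2_{L^2(G+s)}\to0$ uniformly in $s$. This is impossible, because the mean of this quantity in $s$ is $\sum|a_n|^2\int_G\psi_n^2\ge c$. Take $d$ from \eqref{codim} with $\gamma=\gamma_*/2$. We can then fix $0<\delta\le\gamma_*/(4d)$ and choose $\tau\in(0,\pi]$, depending on the index, such that
\[
\Delta(\tau)=\delta=\max_{|s|\le\tau}\Delta(s).
\]

\emph{Step 3: concentration of the spectrum.} For $0\le s\le\tau/d$, the set $\bigcap_{l=0}^d(G-ls)$ eventually has measure at least $\gamma_*/2$. Choose a unit vector $(c_0,\dots,c_d)$ such that the coefficients of $\sum_lc_lf_{ls}$ lie in the subspace given by \eqref{codim} for this set. Then
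\[
\sum_n|a_n|^2\Big|\sum_{l=0}^dc_le^{ilns}\Big|^2\le C\|f\|^2_{L^2(G)} .
\]
Let $\mathbb P$ be the probability measure $\sum|a_n|^2\delta_n$. We have shown that the Gram matrix of $1,e^{ins},\dots,e^{idns}$ in $L^2(\mathbb P)$ has an eigenvalue tending to zero, uniformly in $s$. Its trace is $d+1$, so its determinant
\[
\frac1{(d+1)!}\int\prod_{l<l'}|e^{in_ls}-e^{in_{l'}s}|^2\,d\mathbb P(n_0)\cdots d\mathbb P(n_d)
\]
also tends to zero uniformly.

Fix $\epsilon>0$. If $n_0,\dots,n_d$ are $\epsilon/\tau$-separated, the mean of the product over $s\in[0,\tau/d]$ is at least $c(\epsilon,d)>0$. This follows from Jensen's inequality, since $\int_0^1\log|e^{i\xi s}-1|\,ds$ is bounded below for $|\xi|\ge\epsilon/d$. So the probability that $d+1$ independent samples from $\mathbb P$ are $\epsilon/\tau$-separated tends to zero. Consequently, some $d$ intervals of radius $\epsilon/\tau$ eventually carry mass at least $1-\epsilon$. Otherwise, drawing the samples one at a time would show that this probability is at least $\epsilon^d$.

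\emph{Step 4: spreading.} Let $\widehat n$ be the center of these intervals that is nearest to $n$, and put $p_s=\sum a_n\psi_n(x)e^{iny}e^{i\widehat ns}$. This has order $d$ in $s$, and
\[
\|f_s-p_s\|^2_{L^2(X\times\T)}\le2\pi B^2(\epsilon^2+4\epsilon)\qquad(|s|\le\tau).
\]
As $\epsilon$ is arbitrary, Lemma \ref{spread} gives $\|f\|_{L^2(G_\alpha+\tau)}\to0$ for each fixed $\alpha$. It also gives $|G\setminus G_\alpha|\le3\pi\alpha$. For small $\alpha$, the set $\widetilde G=G\cup(G_\alpha+\tau)$ has measure at least $|G|+\delta/2$, as required.
\end{proof}

\subsection{Observability in an energy window}

\begin{lem}\label{window}
There is $C_1$ with the following property. Let $K\ge1$, and consider a box with $\mu$ sufficiently large and $A$ sufficiently small in terms of $K$. If the modes of $v$ lie in this box and their energies lie in an interval of length $K$, then $\|v\|^2\le C_1\|v(t)\|^2_{L^2(\omega_A)}$ for all $t$.
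\end{lem}

\begin{proof}
All constants in this proof are independent of $K$, provided that $K/\mu$ and $KA^2$ are small. By symmetry we assume $n_j>0$. Let $\mathcal E$ be the lowest energy in $v$, and put
\[
\Gamma=A\sqrt{\mathcal E}\simeq\mu,\qquad\nu_j=n_jA/\sqrt{\mathcal E}\in[1/2,2].
\]
Since $N=\mu/A^2$, \eqref{hermite} gives
\begin{equation}\label{integer}
2m_j+1=\Gamma/\nu_j+O(KA^2/\mu).
\end{equation}
Two distinct modes with the same $m$ have energies at least $c\mu>K$ apart. So the $m_j$ are distinct, and \eqref{integer} shows that
\begin{equation}\label{sep1}
\mu|\nu_j-\nu_{j'}|\ge c\qquad(j\ne j').
\end{equation}
We may thus index the modes by $n\in S=\{n_j\}$, and $\#S\le C\mu$.

Fix $k\ne0$ and put $\kappa=kA/\sqrt{\mathcal E}$. Suppose that $n\ne n'$ and that $n,n+k,n',n'+k\in S$. Let $\nu,\nu'$ correspond to $n,n'$. The number
\[
D=\Gamma\Big(\frac1{\nu+\kappa}-\frac1\nu-\frac1{\nu'+\kappa}+\frac1{\nu'}\Big)
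\]
satisfies $|D|\simeq\mu|\kappa||\nu-\nu'|$, which is at least $c/\mu$ by \eqref{sep1}. By \eqref{integer}, $D$ is within $O(KA^2/\mu)$ of an integer. When $KA^2$ is small, this integer is not zero. Therefore
\begin{equation}\label{sep2}
\mu|\kappa||\nu-\nu'|\ge c .
\end{equation}

We apply Lemma \ref{zygmund} to $\psi_n(z)=A^{1/2}\varphi_j(Az)$, where $n=n_j$, on $X=\{z_0\le|z|\le1/8\}$. Lemma \ref{wkb} gives the uniform bound on $\psi_n$ and hypothesis (i). To check (ii), let $\xi(z,\nu)=\sqrt{1-\nu^2z^2}$. Replacing $E_j$ by $\mathcal E$ in Lemma \ref{wkb} changes the phase and the relative amplitude by $O(KA^2/\mu)$. Hence, on $X$,
\[
\psi_n(z)=\Im\Big(c_n\,\xi(z,\nu)^{-1/2}\exp\Big(i\Gamma\int_0^z\xi(s,\nu)\,ds\Big)\Big)+O(1/\mu),\qquad|c_n|\le C .
\]
The remainders contribute at most $C\mu\cdot\mu^{-2}\|g\|^2$ to the sum in (ii). Up to these remainders, $\psi_n\psi_{n+k}$ is a combination, with bounded coefficients, of the functions $b_ne^{i\Psi_n^\pm}$ and their conjugates, where
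\[
b_n=\big(\xi(z,\nu)\,\xi(z,\nu+\kappa)\big)^{-1/2},\qquad(\Psi_n^\pm)'=\Gamma\big(\xi(z,\nu+\kappa)\pm\xi(z,\nu)\big).
\]
Put $t_n=\mu\nu$ for the plus sign and $t_n=\mu\kappa\nu$ for the minus sign. In both cases the $t_n$ are $c$-separated, by \eqref{sep1} and \eqref{sep2}.

For $z_0/2\le|z|\le1/4$ and $1/2\le\nu\le2$, the function $\xi$ is smooth, and both $\partial_\nu\xi$ and $\partial_\nu^2\xi$ are at most $-c$. So on this set of $z$, the function $(\Psi_n^\pm-\Psi_{n'}^\pm)'$ has modulus at least $c|t_n-t_{n'}|$ and $C^2$ norm at most $C|t_n-t_{n'}|$. Take a smooth cutoff $\zeta$ supported there and equal to $1$ on $X$. Two integrations by parts give
\[
\Big|\int\zeta^2b_nb_{n'}e^{i(\Psi_n^\pm-\Psi_{n'}^\pm)}dz\Big|\le C(1+|t_n-t_{n'}|)^{-2}.
\]
By Schur's test, the Gram matrices of both families $(\zeta b_ne^{i\Psi_n^\pm})_n$ have bounded norm. This proves (ii).

Finally, integrating \eqref{thick} in $y$ shows that $G=\{(z,y):(Az,y)\in\omega_A\}$ has measure at least $\pi\theta/(8T_0)$. Lemma \ref{zygmund} concludes the proof.
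\end{proof}

\begin{prop}\label{highlevel}
There are $M$, $A_*$ and $C$ such that \eqref{box} holds for all boxes with $\mu\ge M$ and $A\le2A_*$.
\end{prop}

\begin{proof}
Choose a real $\beta\in C_c^\infty((-1,1))$ with $\sum_l\beta(s-l)^2=1$, and put $\beta_l(E)=\beta(2E/K-l)$. Let $I=(T_0/3,2T_0/3)$. By Lemmas \ref{window} and \ref{energy},
\[
\frac{T_0}3\|v\|^2\le C_1\sum_l\|\beta_l(H)v\|^2_{L^2(I\times\omega_A)}\le2C_1\|v\|^2_{L^2((0,T_0)\times\omega_A)}+CK^{-2}\|v\|^2 .
\]
Fix $K$ large enough to absorb the last term. Then choose $M$ and $A_*$ so that Lemma \ref{window} applies.
\end{proof}

\subsection{Proof of Proposition \ref{small}}
Fix $T_0\in(T_*(\omega),T)$. Take $M$ and $A_*$ from Proposition \ref{highlevel}, and then $\eta$ from Proposition \ref{halfwave}. Put $N_l=(1+\eta)^{l/2}$. Choose a real smooth $\chi$ supported in $[1,1+\eta]$ such that $\sum_{l\in\Z}\chi(s/N_l)^2=1$ for $s>0$.

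First let $w$ be a solution whose modes satisfy $A_j\le A_*$ and $\lambda^2\le E_j\le(1+\eta)\lambda^2$, with $\lambda$ large. Each non-zero piece $w_l^\pm=\chi(\pm D_y/N_l)w$ lies in a box of amplitude $r_l=\lambda/N_l\le2A_*$. The two propositions give
\begin{equation}\label{sum}
\|w\|^2\le C\sum_{l,\pm}\|w_l^\pm\|^2_{L^2((0,T_0)\times\omega_{r_l})}.
\end{equation}
Let $\tau(x)=c_1|x|/\lambda$, where $4c_1^2=c_0$ is the constant in \eqref{gauss}. If $x\in X_{r_l}$, then $\tau(x)N_l\in[c_1z_0,c_1/8]$. So each $x$ belongs to boundedly many of the sets $X_{r_l}$. For these $l$, the operator $\chi(\pm D_y/N_l)$ equals $\widetilde\chi(\tau(x)D_y)$ with $\widetilde\chi$ in a fixed bounded subset of $\mathcal S(\R)$.

Apply Lemma \ref{multiplier} for each $(t,x)$, taking for $F$ the slice of $\omega$ at $x$. For any $\epsilon>0$ and $\lambda$ large in terms of $\epsilon$, the right side of \eqref{sum} is at most
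\[
C_\epsilon\|w\|^2_{L^2((0,T_0)\times\omega)}+C\epsilon^2\|e^{\tau(x)^2D_y^2}w\|^2_{L^2((0,T_0)\times\Omega)},
\]
where $C$ does not depend on $\epsilon$. Note that $2\tau(x)^2n_j^2\le c_0x^2/A_j^2$. By Parseval's identity in $y$, \eqref{ingham} and \eqref{gauss}, the last squared norm is at most
\[
C\sum_j|a_j|^2\int e^{c_0x^2/A_j^2}\varphi_j^2\,dx\le C\|w\|^2 .
\]
Fixing $\epsilon$ small, we obtain $\|w\|^2\le C\|w\|^2_{L^2(I\times\omega)}$ for $I=(0,T_0)$. By time translation, this holds for every interval $I$ of length $T_0$.

Now let $u$ be as in Proposition \ref{small}, and choose such an $I\Subset(0,T)$. Put $\beta_l(E)=\chi(E/N_l)$, for those $l$ with $(1+\eta)N_l\ge E_*$. For large $E_*$, the preceding estimate applies to each $\beta_l(H)u$, and Lemma \ref{energy} applies with $L\le C/E_*$. Thus
\[
\|u\|^2=\sum_l\|\beta_l(H)u\|^2\le C\|u\|^2_{L^2((0,T)\times\omega)}+CE_*^{-2}\|u\|^2 .
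\]
Taking $E_*$ large completes the proof. \qed

\section{Dispersive regime II: $|D_y|\lesssim\sqrt H$}\label{sec:disp2}

\subsection{Modes tangent to the boundary}
We call a sequence of pairs $(m,n)$, with $n$ real, \emph{glancing} if $n\to+\infty$ and $E_{m,n}/n^2\to1$. By Lemma \ref{ladder}, this property is preserved by bounded changes of $n$. By \eqref{hermite}, it forces $m\to\infty$.

\begin{lem}\label{glancing}
Along a glancing sequence, $\varphi'(1)^2=o(n^2)$ and $\mu_m(n)-\mu_{m-1}(n)\to2$. If in addition $E-n^2\ge-Cn$, then $\varphi'(1)^2/(n+|E-n^2|)\to\infty$.
\end{lem}

\begin{proof}
Let $q=\max(E-n^2,n^{4/3})=o(n^2)$, and define $x_q\in(0,1]$ by $Q(x_q)=q$. At $x_q$ we have $|\rho|\le1$ and $|Q'/4Q|\le\sqrt q/2$. Lemma \ref{wkb} therefore gives
\[
W(x_q)\simeq\sqrt q\,|Z(x_q)|^2\simeq n\sqrt q .
\]
Hence $\varphi'(1)^2=W(1)\le W(x_q)=o(n^2)$.

If $E-n^2\ge-Cn$, then $|Q|\le q$ on $[x_q,1]$ and $\sqrt q\,(1-x_q)\le2$ for large $n$. Gronwall's inequality for $\varphi'^2+q\varphi^2$ gives $\varphi'(1)^2\ge cn\sqrt q$. Since $n+|E-n^2|\le Cq$ and $q=o(n^2)$, the last claim follows.

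It remains to estimate the gap. On $[1-2/n,1]$ we have $Q=o(n^2)$. So on this interval $\varphi'(x)=\varphi'(1)(1+o(1))$ and $\varphi(x)=\varphi'(1)(x-1)(1+o(1))$, and $\varphi'+nx\varphi$ changes sign. In Lemma \ref{ladder} we thus have $n-4\le nx_1^2\le n$. The sequence $(m-1,nx_1^2)$ is glancing, so the first claim gives $\mu_{m-1}'=o(1)$ on $[nx_1^2,n]$. Hence $\mu_{m-1}(n)=\mu_m(n)-2+o(1)$.
\end{proof}

\begin{lem}\label{isolated}
Fix an integer $l\ge1$. There is no glancing sequence $(m,n)$ along which $E_{m',n+l}-E_{m,n}$ stays bounded for some indices $m'$.
\end{lem}

\begin{proof}
Suppose that there is one. Then $\mu_{m'}(n+l)=\mu_m(n)-l+o(1)$. Lemmas \ref{ladder} and \ref{glancing} give $\mu_{m-i}(n+l)=\mu_m(n)-2i+o(1)$ for each fixed $i\ge0$. Hence $l=2(m-m')$ eventually. By the gap in Lemma \ref{ladder}, $\mu_{m'}(n+l)\le\mu_m(n+l)-l$. Therefore
\begin{align*}
-C&\le(n+l)\mu_{m'}(n+l)-n\mu_m(n)\\
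&\le-(n+l)\int_n^{n+l}\frac{\varphi_{m,s}'(1)^2}{s^2}\,ds+l\big(\mu_m(n)-n-l\big).
\end{align*}
It follows that $E_{m,n}-n^2\ge-Cn$, and that some $s\in[n,n+l]$ satisfies
\[
\varphi_{m,s}'(1)^2\le C\big(n+|E_{m,n}-n^2|\big).
\]
Since $0\le\partial_sE_{m,s}\le2s$, we have $E_{m,s}-s^2=E_{m,n}-n^2+O(n)$. The sequence $(m,s)$ then contradicts the last claim of Lemma \ref{glancing}.
\end{proof}

\subsection{Limits of the joint spectrum}
Let $\Lambda=\{(n_j,E_j)\}\subset\Z\times\R$. This set is $1$-separated. So every sequence of its translates has a subsequence that converges locally to a $1$-separated set.

\begin{lem}\label{limits}
Let $\gamma_k=(n_k,E_k)\in\Lambda$, with $E_k\to\infty$ and $n_k/\sqrt{E_k}$ bounded. If $\Lambda-\gamma_k$ converges locally to $\Lambda'$, then
\[
\sum_{(l,\sigma)\in\Lambda'}(1+|\sigma|)^{-1}<\infty .
\]
\end{lem}

\begin{proof}
Write $\lambda_k=\sqrt{E_k}$. By symmetry and extraction, we may assume that $s_k=n_k/\lambda_k\to\kappa\ge0$. If $\kappa=1$, then Lemmas \ref{ladder} and \ref{isolated} give $\Lambda'=\{0\}$. For a point with $l<0$, one exchanges the roles of the two modes.

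Suppose that $\kappa\ne1$. For modes with $\lambda=\sqrt E$ large and $n/\lambda$ near $\kappa$, we have
\begin{equation}\label{quant}
\lambda\,g(n/\lambda)=m+b+O(1/\lambda).
\end{equation}
If $\kappa>1$, this is \eqref{hermite}, with $b=1/2$ and $g(s)=1/(2s)$. If $\kappa<1$, it holds with $b=1$ and $g(s)=\pi^{-1}\int_{-1}^1\sqrt{1-s^2x^2}\,dx$. Indeed, in that case the proof of Lemma \ref{wkb} gives $(\arg Z)'=\sqrt Q+O(1/\lambda)>0$ on $[-1,1]$. Since $\varphi$ has $m$ interior zeros, $\arg Z$ increases by $\pi(m+1)$. In both cases $g''(\kappa)\ne0$ and $g(\kappa)-\kappa g'(\kappa)>0$.

Let $(l,\sigma)\in\Lambda'$ arise from the modes $(m_k+i_k,n_k+l)$, where $(m_k,n_k)$ is the mode of $\gamma_k$. Taylor expansion in \eqref{quant} gives, for large $k$,
\[
\lambda_k\big(i_k-lg'(s_k)\big)=\tfrac12g''(\kappa)\,l^2+\tfrac12\big(g(\kappa)-\kappa g'(\kappa)\big)\sigma+O(1),
\]
with an implied constant independent of $(l,\sigma)$. The integers $i_k$ converge to $lg'(\kappa)$, so they eventually equal it. Thus $\Lambda'$ has at most one point for each $l$, and the left side equals $l\alpha_k$ with $\alpha_k=\lambda_k(g'(\kappa)-g'(s_k))$.

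If $\Lambda'\ne\{0\}$, then $\alpha_k$ is bounded, and we may assume that it converges. We obtain $\alpha\in\R$ and $\beta\ne0$ such that $|\sigma-\alpha l-\beta l^2|\le C$ on $\Lambda'$. The series therefore converges.
\end{proof}

\begin{prop}\label{kahane}
For each $R>0$ and each non-empty open rectangle $U\subset\R^2$, there are $E_*$ and $C$ such that
\[
\sum_\gamma|c_\gamma|^2\le C\int_U\Big|\sum_\gamma c_\gamma e^{i\gamma\cdot z}\Big|^2dz
\]
for all finitely supported families $(c_\gamma)$ on $\{(n,E)\in\Lambda:E\ge E_*,\ |n|\le R\sqrt E\}$.
\end{prop}

\begin{proof}
Otherwise there are sums $f_k=\sum c_\gamma^ke^{i\gamma\cdot z}$ of this kind, with energies at least $k$, such that $\sum|c^k_\gamma|^2=1$ and $\|f_k\|_{L^2(U)}\le1/k$. Fix $\chi\in C_c^\infty(U)$ that is positive on an open rectangle $J\times I$. Put
\[
F_k(\zeta)=\widehat{\chi f_k}(\zeta)=\sum_\gamma c_\gamma^k\,\widehat\chi(\zeta-\gamma),\qquad w(\zeta)=(1+|\zeta|)^{-3}.
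\]
Then $\|F_k\|_{L^2}\le C/k$. Since $\Lambda$ is separated, the quantities
\[
B_k(\gamma')=\sum_\gamma w(\gamma-\gamma')|c_\gamma^k|^2+k^2\int w(\zeta-\gamma')|F_k(\zeta)|^2d\zeta
\]
satisfy $\sum_{\gamma'\in\Lambda}B_k(\gamma')\le C$. Hence there is $\gamma_k$ with $c^k_{\gamma_k}\ne0$ and $B_k(\gamma_k)\le C|c^k_{\gamma_k}|^2$.

Divide by $c^k_{\gamma_k}$, translate the frequencies by $-\gamma_k$, and pass to a subsequence. We obtain a limit set $\Lambda'$ as in Lemma \ref{limits}, and coefficients with $c_0=1$ and $|c_\gamma|^2\le C(1+|\gamma|)^3$. The normalized translates of $F_k$ converge pointwise to $\sum_{\Lambda'}c_\gamma\widehat\chi(\zeta-\gamma)$. By Fatou's lemma, this limit is zero. So the tempered distribution
\[
f(y,t)=\sum_{(l,\sigma)\in\Lambda'}c_{(l,\sigma)}e^{i(ly+\sigma t)}
\]
vanishes on $J\times I$.

There is $\phi\in C_c^\infty(I)$ with $\int\phi=1$ and $\int\phi(t)e^{i\sigma t}dt=0$ for every non-zero $\sigma$ occurring in $\Lambda'$. To construct it, convolve a narrow bump of integral one with the uniform probability densities on $[-\pi/|\sigma|,\pi/|\sigma|]$, for all large $|\sigma|$. Lemma \ref{limits} ensures that the support stays in $I$. Then apply $1+(i\sigma)^{-1}\partial_t$ for each of the finitely many remaining $\sigma\ne0$.

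Testing $f$ against $\phi$ shows that $\sum_{(l,0)\in\Lambda'}c_{(l,0)}e^{ily}$ vanishes on $J$. By Lemma \ref{limits} this is a trigonometric polynomial, and its constant term is $1$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{large}}
Since $\omega$ is open and accumulates at $\Sigma$, it contains an open rectangle $X\times J$ with $X\subset\{x_0\le|x|\le A_*/4\}$ for some $x_0>0$. The modes with $A_j<x_0/2$ satisfy $|n_j|\ge\sqrt{E_*}$. By \eqref{ingham} and \eqref{decay}, their sum has squared norm at most $Ce^{-c\sqrt{E_*}}\|u\|^2$ on $(0,T)\times X\times\T$.

To the other modes we apply Proposition \ref{kahane} for each $x\in X$, with $R=2/x_0$, $U=J\times(-T,0)$ and coefficients $a_j\varphi_j(x)$. Integrating over $X$ gives
\[
\sum_{A_j\ge x_0/2}|a_j|^2\int_X\varphi_j^2\le C\|u\|^2_{L^2((0,T)\times\omega)}+Ce^{-c\sqrt{E_*}}\|u\|^2 .
\]
If $A_j>A_*$, then $\int_X\varphi_j^2\ge c|X|^3$ by \eqref{mass}. \qed

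\section{Low frequencies and the proof of Theorem \ref{positive}}\label{sec:end}

Fix $T_1\in(T_*(\omega),T)$, and take $A_*$ from Proposition \ref{small} for the time $T_1$. Since $\theta_\omega(T_1)>0$, the closure of $\omega$ meets $\Sigma$. Let $u$ have energies at least $E_*$, and write $u=u'+u''$, where $u'$ consists of the modes with $A_j\le A_*$. Propositions \ref{small} and \ref{large} give
\begin{align*}
\|u'\|^2&\le C\|u\|^2_{L^2((0,T_1)\times\omega)}+C\|u''\|^2,\\
\|u''\|^2&\le C\|u\|^2_{L^2((0,T_1)\times\omega)}+Ce^{-c\sqrt{E_*}}\|u\|^2 .
\end{align*}
For a fixed large $E_*$, such solutions are therefore observable in time $T_1$. Let $\Pi=\one_{[0,E_*)}(H)$, which has finite rank. By the triangle inequality, every solution satisfies
\begin{equation}\label{weak}
\|u\|^2\le C\|u\|^2_{L^2((0,T_1)\times\omega)}+C\|\Pi u\|^2 .
\end{equation}

We remove the last term by the argument of Bardos, Lebeau and Rauch \cite{BLR}. Let $\mathcal N_s$ be the space of initial data whose solutions vanish on $(0,s)\times\omega$. By \eqref{weak}, it is finite-dimensional for $s\ge T_1$. Suppose that \eqref{obs} fails. Take normalized solutions whose observations tend to zero, and a weak limit of their initial data. This limit lies in $\mathcal N_T$, and it is non-zero by \eqref{weak}.

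The spaces $\mathcal N_s$ decrease with $s$. So they equal a fixed space $\mathcal N\ne\{0\}$ for $s$ in some open subinterval of $(T_1,T)$. This space is invariant under $e^{-itH}$ for small $t>0$, so it contains an eigenfunction of $H$. Such an eigenfunction is a finite sum of the functions $\varphi_j(x)e^{in_jy}$, and hence is real analytic in $\Omega$. It cannot vanish on $\omega$. This contradiction proves Theorem \ref{positive}. \qed

\section{Failure of observability if $T\le T_*(\omega)$}\label{sec:neg}

As in \cite{BS}, we superpose ground states. Here their width is matched to the scales at which $\omega$ is thin. Since $\theta_\omega(T)=0$, there are $r_k\to0$ and $y_k\in\T$ such that
\[
\epsilon_k=\frac1{r_k}\int_{-r_k}^{r_k}\int_0^T\one_\omega(x,y_k+t)\,dt\,dx\longrightarrow0 .
\]
Choose integers $N_k$ such that $R_k=r_k\sqrt{N_k}$ satisfies $R_k\to\infty$ and $R_k\epsilon_k\to0$. Let $d_k=\lfloor\sqrt{N_k}\rfloor$, and define
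\begin{align*}
u_k(t,x,y)&=(2\pi d_k)^{-1/2}\sum_{N_k\le n<N_k+d_k}\varphi_{0,n}(x)e^{i(n(y-y_k)-E_{0,n}t)},\\
f_k(y)&=(2\pi d_k)^{-1/2}\sum_{N_k\le n<N_k+d_k}e^{iny}.
\end{align*}
Then $\|u_k\|=1$, and $|f_k|^2$ is a Fej\'er kernel of integral one. By \eqref{hermite} and $d_k/N_k\to0$,
\[
u_k(t)=h_{0,N_k}(x)f_k(y-y_k-t)+o_{L^2}(1)
\]
uniformly for $t\in[0,T]$. Consequently
\[
\|u_k\|^2_{L^2((0,T)\times\omega)}=\int_\T|f_k(y)|^2\,b_k(y_k+y)\,dy+o(1),
\]
where
\[
b_k(y)=\int_{-1}^1h_{0,N_k}(x)^2\int_0^T\one_\omega(x,y+t)\,dt\,dx .
\]
The functions $b_k$ are $1$-Lipschitz, and $|f_k|^2$ converges weakly to the Dirac mass at $0$. So the observation equals $b_k(y_k)+o(1)$. Since $h_{0,N}(x)^2=\sqrt{N/\pi}\,e^{-Nx^2}$, splitting the integral at $|x|=r_k$ gives
\[
b_k(y_k)\le R_k\epsilon_k+T\int_{|z|>R_k}e^{-z^2}dz\longrightarrow0 .
\]
This proves Theorem \ref{negative}. \qed

\end{document}
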